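\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\frm}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hH}{\widehat H}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Zeros and poles of the measure on the moduli space\\ of super Riemann surfaces with Ramond punctures}
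\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The measure of bosonic string theory is built from the Mumford isomorphism and the Hermitian pairing of holomorphic differentials. This pairing is positive definite, so the measure has neither zeros nor poles on the moduli space of smooth curves. The same two ingredients give a measure on supermoduli space. There, however, the construction works only away from a \emph{bad locus}, where the cohomology of the spin structure jumps. For unpunctured surfaces, Felder, Kazhdan and Polishchuk \cite{FKP1} showed that the measure has no pole on this locus in genus $g\le11$, and Deligne removed the restriction on the genus \cite[Section 2.2]{FKP3}.

Donagi and Ott \cite{DO} constructed a measure $\mu$ on the moduli space $\frm=\frm_{g,0,2r}$ of surfaces of genus $g\ge2$ with $2r$ Ramond punctures. Their main theorem says that for $r\ge2$ it extends holomorphically to a neighborhood of the diagonal in $\frm\times\ov\frm$. For $r\ge3$ they also showed that it vanishes on the bad locus. They left the case $r=1$ open, and asked whether their pairing is non-degenerate on the oriented quasi-diagonal and whether it descends to the unoriented one.

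Three recent papers go further. For $r\ge2$, Ott \cite[Proposition 4.2]{O} extends $\mu$ to the cover $\hH$ of $\frm\times\ov\frm$ on which the two period lattices are identified. Donagi \cite{D} constructs a spinor-valued measure $\widehat\mu$ and proves that it is regular on smooth curves for every $r$. Corr\^ea, Donagi and Noja \cite{CDN} show that the zero scheme of $\widehat\mu$ is defined by the tenth power of a Pfaffian ideal, and give lower bounds for its order of vanishing in the odd directions.

In this work we find the exact order of vanishing of $\mu$ at every point of $\hH$, for all $g\ge2$ and $r\ge1$. At a point $p\in\hH$, let $\eps,\wt\eps$ be the jumps in the cohomology of the two spin structures, and let $k$ be the dimension of the intersection of the two spaces of odd periods. Set
\[
n=\eps+\wt\eps+k,
\]
and call $p$ \emph{exceptional} if $k=0$ and $\eps,\wt\eps$ are both odd. Our main result, Theorems \ref{extension} and \ref{main}, is that $\mu$ is holomorphic on $\hH$, that it is identically zero where $n$ is odd, and that where $n$ is even it vanishes to exactly the following orders:
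\[
\begin{array}{l|c|c}
&\text{multiplicity}&\text{order in the odd directions}\\ \hline
p\text{ not exceptional}&5n&10n\\
p\text{ exceptional}&5n+10&10n+2\max(0,10-g).
\end{array}
\]
On the diagonal the multiplicity is therefore $20\lceil\eps/2\rceil$. We obtain the exact orders of $\widehat\mu$ as well (Corollary \ref{spinor}). The bound $10(\eps+\wt\eps)$ of \cite[Theorem D]{CDN} is attained precisely when both jumps are even, or both are odd and $g\ge10$.

We then answer the two questions of \cite{DO} just mentioned. The oriented quasi-diagonal has $2^{2r-1}+2$ components. For $r\ge2$ the pairing degenerates at good points of every one of them except the diagonal, and for no $r$ does it descend (Theorem \ref{quasi}). Finally, we carry the extension to stable curves and find the exact order of $\mu$ along each boundary divisor (Theorems \ref{boundary} and \ref{poles}).

The rest of this Introduction describes the argument and its sources.

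\subsection{The local formula}

Near a bad point we allow differentials to have $\eps$ auxiliary poles of a special form. They then have a holomorphic period matrix of size $g|r+\eps$, which enlarges Witten's matrix \cite{W}. From the matrices of the two factors we build a skew-symmetric matrix $\Sigma$, and $\mu$ is a unit times $(\det\Sigma)^5$.

The use of auxiliary poles and isotropic subspaces goes back to Mumford \cite{M}. It is applied to the supermeasure in \cite{FKP1}, and a closely related presentation with Ramond punctures is in \cite[Theorem E]{CDN}. Regularity comes from Deligne's observation that only an odd block can degenerate. Regularity for $r=1$ can also be deduced from \cite{D,CDN}, and the identical vanishing has an unpunctured analogue in \cite[Corollary 11.3]{CDN}. What we add is the exact orders, the analysis of the quasi-diagonal, and the boundary.

\subsection{The order of vanishing}

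The derivative of the period matrix is a Wronskian in the even directions, as in Nagaraj's work on theta characteristics \cite{N}. In the odd directions it is a product of sections, as in \cite[(3.46)]{DP}. General double points impose independent conditions on a linear system on a curve, and this forces the leading term of $\Pf\Sigma$ to be nonzero unless $p$ is exceptional. At an exceptional point the problem reduces to a single bilinear expression with $g$ odd variables on each side. Taking its tenth power produces the threshold $g=10$.

\subsection{Further comments}

At the boundary we bound the poles at every point, but compute exact orders only at good points and at the general point of each divisor. We do not treat Neveu--Schwarz punctures or the comparison with physical amplitudes.

\section{Preliminaries: the pairing and the measure}\label{prelim}

Fix $g\ge2$ and $r\ge1$. We work on analytic \'etale charts of $\frm$. A closed point is a triple $(C,D,L)$ with $D=p_1+\dots+p_{2r}$ and $L^2\cong\omega_C(D)$. Set
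\[
E=H^0(L(-D)),\qquad \eps=\dim E,\qquad V=L|_D,\qquad W=\operatorname{im}(H^0(L)\to V).
\]
The bad locus is $\{\eps>0\}$. It is nowhere dense \cite[Theorem 4.2]{DO}.

Residues define a symmetric form $J_1$ on $V$. Each line $L_{p_i}$ has two unit vectors, and a choice of one is an \emph{orientation}. The unit vectors span a lattice $\Lambda_1$, which defines a complex conjugation on $V$. By Riemann--Roch, $h^0(L)=r+\eps$, so $\dim W=r$. By the residue theorem $W$ is isotropic. Since $J_1(w,\ov w)>0$ for $w\ne0$, we have at good and bad points alike
\begin{equation}\label{transverse}
W\cap\ov W=0.
\end{equation}

Let $\pi:X\to T$ be a family with Ramond divisor $R$ and relative Berezinian $\omega$. On a closed fiber, $\omega=\omega_C\oplus\Pi L(-D)$. In superconformal coordinates, the derivation $\delta:\OO_X\to\omega(R)$ sends $f=f_0(z)+\theta\phi(z)$ to
\[
[dz|d\theta](\phi+\theta\,\partial_zf_0)\ \text{ away from }R,\qquad
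[dz|d\theta](\phi/z+\theta\,\partial_zf_0)\ \text{ near }R=\{z=0\}.
\]
The \emph{Berezin residue} of a meromorphic section is its coefficient of $[dz|d\theta]\theta/z$. The extended Berezinian $\omega'$ is the image of $\delta$. It consists of the sections of $\omega(R)$ whose Berezin residues vanish.

To avoid signs, we write formulas for even sections after an arbitrary base change. The even periods $a,b$ of $s=\delta f$ are the increments of $f$ along a symplectic basis $A_I,B_I$ of cycles. Its odd periods are $w_i=\kappa\phi(0)$, computed at the $i$-th puncture, where $\kappa=\sqrt{-2\pi i}$. The period map $P=(a,b,w)$ takes values in $\Lambda\otimes\OO_T$, where $\Lambda=H^1(C,\ZZ)\oplus\Pi\Lambda_1$ carries the form
\[
J(Ps_1,Ps_2)=a_1\cdot b_2-b_1\cdot a_2+w_1\cdot w_2.
\]
Up to a phase, $\kappa$ is Witten's constant \cite{W}. It makes the image of $P$ isotropic over bases with odd parameters. Other normalizations are discussed in Remark \ref{normalization}.

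Following \cite{O}, let $\hH\to\frm\times\ov\frm$ be the cover parametrizing isomorphisms of the two lattices $\Lambda$ that preserve $J$ and the labels of the punctures. It contains the neighborhood of the diagonal used in \cite{DO}. A tilde denotes an object coming from the conjugate factor. Thus a point of $\hH$ gives two maximal isotropic subspaces $W,\wt W\subset V$, and $k=\dim(W\cap\wt W)$. The point is \emph{good} if $\eps=\wt\eps=0$.

On the good locus, $Z=\pi_*\omega'$ is locally free of rank $g|r$, the map $P$ embeds it as a subbundle, and the trace trivializes $R^1\pi_*\omega'$ \cite[Section 6]{DO}. The pairing $\beta=J(P\,\cdot\,,\wt P\,\cdot\,)$ on $Z\otimes\wt Z$ has an invertible even-even block, by the classical Riemann relations. It is non-degenerate exactly where $k=0$. For a supermatrix with invertible even-even block, put
\[
\Ber^{-1}\begin{pmatrix}G_{00}&G_{01}\\G_{10}&G_{11}\end{pmatrix}
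=\frac{\det(G_{11}-G_{10}G_{00}^{-1}G_{01})}{\det G_{00}}.
\]
This is multiplicative, since it is so on the dense set of invertible matrices. Hence $h=\Ber^{-1}\beta$ is a section of $\Ber R\pi_*\omega'\boxtimes\ov{\Ber R\pi_*\omega'}$ on the whole good locus. The super Mumford isomorphism and \cite[Theorem 5.1]{DO} identify the fifth power of this line bundle with the canonical bundle of $\hH$. The measure is $\mu=h^5$.

\subsection{Two orders of vanishing}

Expand a section $f$ of a line bundle in coordinates centered at $p$. Its \emph{multiplicity} $\mult_pf$ is the least degree of a monomial that occurs. Its \emph{odd order} $\ord_pf$ is the least weight of such a monomial, where even coordinates have weight $2$ and odd coordinates have weight $1$.

Equivalently, $\ord_pf$ is the largest $m$ such that, for every $q$ and every map $\CC^{0|q}\to\hH$ with image $p$, the pullback of $f$ lies in the $m$-th power of the odd ideal. Indeed, a monomial of weight $m$ always pulls back into that power. Conversely, send the odd coordinates to independent generators, and each even coordinate to a long sum of products of pairs of new generators. Then the monomials of bounded weight remain independent. So $\ord_p$ is the best possible exponent in an estimate of the kind proved in \cite[Theorem D]{CDN}. Clearly
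\begin{equation}\label{upper}
\mult_pf\le\mult_pf_{\bos},\qquad \ord_pf\le2\mult_pf_{\bos}.
\end{equation}

\section{Periods with auxiliary poles}\label{periods}

Let $0\in T$ be a point of a chart, with fiber $(C,D,L)$. We shrink $T$ as needed. Choose points $o_1,\dots,o_\eps\in C\setminus D$ such that the evaluation $E\to\bigoplus_jL_{o_j}$ is an isomorphism. Choose relative superconformal coordinates at each $o_j$, and let $N$ be the sum of the divisors $z=0$.

Let $F\subset\pi_*\omega(R+N)$ consist of the sections whose $2r+\eps$ Berezin residues all vanish. The periods $P$ are defined on $F$ as before. Near $o_j$ a section of $F$ is $\delta(f_0+\theta\phi)$, where $f_0$ is holomorphic and
\[
\kappa\phi=u_j/z+v_j+O(z).
\]
This defines maps $u,v:F\to\OO_T^{0|\eps}$.

\begin{lemma}\label{model}
The sheaf $F$ is free of rank $g|r+\eps$ and commutes with base change. Its fiber at $0$ is $H^0(\omega_C)\oplus\Pi H^0(L)$. Moreover
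\[
R\pi_*\omega'\simeq[F\xrightarrow{u}\OO_T^{0|\eps}]\oplus\OO_T[-1],
\]
where the projection to the last summand is the trace.
\end{lemma}

\begin{proof}
The central fiber of $\omega(R+N)$ is $\omega_C(D+N)\oplus\Pi L(N)$. It has no $H^1$, since $D+N\ne0$ and $H^0(L(-D-N))=0$. So $\pi_*\omega(R+N)$ is free of rank $(g-1+2r+\eps)|(r+\eps)$ and commutes with base change. The Berezin residues map it to the submodule of $\OO_T^{2r+\eps}$ where the coordinates sum to zero. This map is onto at $0$, hence split surjective, which gives the first claim. The inclusion $H^0(L)\subset H^0(L(N))$ is an equality by dimension.

Finally, $R\pi_*\omega'$ is represented by the map $\pi_*\omega(R+N)\to\OO_T^{2r+\eps|\eps}$ given by the Berezin residues and $u$. Cancel the split surjection. The remaining even summand in degree one is given by the sum of the residues, which is the trace.
\end{proof}

Choose coordinates $w=(x,y)$ on $V$ such that $J_1(w_1,w_2)=x_1\cdot y_2+y_1\cdot x_2$ and $W=\{y=0\}$, and extend them flatly over $T$. Put $\xi=(x,v)$ and $\zeta=(y,u)$. At $0$ the map $\xi:H^0(L)\to\CC^{r+\eps}$ is injective, so we may use it to identify these spaces. Therefore $(a,\xi)$ is a system of linear coordinates on $F$.

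\begin{proposition}\label{matrix}
On $F$ we have
\[
b=\Omega a+\Xi\xi,\qquad \zeta=-\Xi^ta+S\xi,
\]
where $\Omega$ is even and symmetric, $\Xi$ is odd, and $S$ is even and skew-symmetric. The matrix $\Omega_{\bos}$ is the classical period matrix, and $S(0)=0$.
\end{proposition}

\begin{proof}
Let $s_1,s_2$ be sections of $F$. Cut the surface along the cycles $A_I,B_I$, and write $s_1=\delta f_1$ on the resulting polygon. The integral of $f_1s_2$ over the boundary is $a_1\cdot b_2-b_1\cdot a_2$. Its Berezin residue is $\phi_1(0)\phi_2(0)$ at a Ramond puncture and $\operatorname{res}(\phi_1\phi_2\,dz)$ at an auxiliary point. Since $\kappa^2=-2\pi i$, we get
\begin{equation}\label{bilinear}
a_1\cdot b_2-b_1\cdot a_2+\xi_1\cdot\zeta_2+\zeta_1\cdot\xi_2=0.
\end{equation}
Taking in turn $\xi_1=\xi_2=0$, then $a_1=a_2=0$, then $\xi_1=a_2=0$, gives the three symmetries. At $0$ both $y$ and $u$ vanish on $H^0(L)$, so $S(0)=0$.
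\end{proof}

The derivative of $S$ along an even tangent vector at $0$ is a skew form $\dot S$ on $H^0(L)$. Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic differentials on $C$.

\begin{lemma}\label{variation}
Let $o\in C\setminus(D\cup N)$, with local coordinate $z$.
\begin{enumerate}
\item There is an even tangent vector for which $\dot S(s_1,s_2)=(\phi_2\,\partial_z\phi_1-\phi_1\partial_z\phi_2)(o)$, where $s_i=\phi_i\sqrt{dz}$.
\item There is an odd tangent vector along which the derivative of $(\Xi s)_I$ is $s(o)\,\omega_I(o)$, for all $s\in H^0(L)$ and all $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a first-order base, $u$, $S$ and $\Xi$ take values in the maximal ideal, whose square is zero. So they do not depend on how the auxiliary coordinates are extended from the central fiber. We may therefore deform the curve by regluing a small disc around $o$, keeping everything outside it fixed.

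Deform $s_1$ with $(a,\xi)$ constant and leave $s_2$ undeformed. Repeat the proof of \eqref{bilinear} outside the disc. The left side of \eqref{bilinear} is now $2\pi i$ times the Berezin residue of $f_1s_2$ at $o$.

For (1), reglue by $z^*=z+\lambda/z$ with $\lambda^2=0$. Expanding $\phi_1(z^*)\sqrt{dz^*}$, we see that modulo holomorphic terms $\phi_1$ changes by $\lambda(\partial_z\phi_1/z-\phi_1/2z^2)$. The residue of this against $\phi_2$ is $\frac\lambda2(\phi_2\,\partial_z\phi_1-\phi_1\partial_z\phi_2)(o)$. The left side of \eqref{bilinear} is $\lambda(\dot S\xi_1)\cdot\xi_2$.

For (2), reglue by the superconformal map $z^*=z+\theta\chi/z$, $\theta^*=\theta+\chi/z$, with $\chi$ odd. Take $s_1=s$ and $s_2=\omega_I$. Modulo holomorphic terms, $f_1=\theta\phi_1$ changes by $\chi\phi_1/z$, so the residue is $\chi\phi_1(o)\omega_I(o)$. The left side of \eqref{bilinear} is $-(\Xi\xi_1)_I$. In both cases, rescaling the tangent vector removes the nonzero constant.
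\end{proof}

\begin{corollary}\label{rank}
For every even-dimensional subspace $G\subset H^0(L)$ there is an even tangent vector such that $\dot S|_G$ is non-degenerate. For every nonzero $s\in H^0(L)$, the $g$ entries of $\Xi s$ have linearly independent differentials at $0$.
\end{corollary}

\begin{proof}
The Wronskian of two independent sections is not identically zero. So if $\dim G=2m>0$, the $1$-jet at a general point maps $G$ onto $\CC^2$. Passing to the kernel and repeating, we find $m$ points whose $1$-jets give an isomorphism $G\cong(\CC^2)^m$. For the sum of the corresponding tangent vectors, $\dot S|_G$ is the standard symplectic form.

By Lemma \ref{variation}(2), a linear relation among the differentials of the $(\Xi s)_I$ gives $s\sum c_I\omega_I=0$ on $C$. Hence all $c_I$ vanish.
\end{proof}

\section{Extension of the measure across the bad locus}\label{ext}

Fix $p\in\hH$, and apply Section \ref{periods} to both factors. Consider the map of free modules of equal rank
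\[
\Phi:F\oplus\wt F\longrightarrow(\Lambda\otimes\OO)\oplus\OO^{0|\eps+\wt\eps},\qquad
(s,\wt s)\longmapsto(Ps-\wt P\wt s,\ u,\ -\wt u).
\]
The reduction of $Y=\Omega-\wt\Omega$ has positive definite imaginary part. Hence $Y$ and the even-even block of $\Phi$ are invertible. By Lemma \ref{model}, the coordinates on $F$ and $\wt F$ trivialize, near $p$, the line bundle in which $h$ takes values.

\begin{lemma}\label{compare}
In this trivialization, $h$ is a nonzero constant times $\Ber^{-1}\Phi$.
\end{lemma}

\begin{proof}
On the good locus, $u$ and $\wt u$ are surjective with kernels $Z$ and $\wt Z$. By the conjugate of \eqref{bilinear}, $\wt P\wt Z$ is Lagrangian. So $\Phi$ is block triangular. Its diagonal blocks are the isomorphisms $F/Z\cong\OO^{0|\eps}$, $\wt F/\wt Z\cong\OO^{0|\wt\eps}$ and $\wt Z\cong\wt P\wt Z$, together with
\[
Z\longrightarrow(\Lambda\otimes\OO)/\wt P\wt Z\cong\wt Z^\vee,
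\]
which is $\beta$. It remains to compare a flat frame of $\Lambda\otimes\OO$ with a frame of $\wt P\wt Z$ completed by lifts of the dual frame. Both Gram matrices have constant Berezinian. So the Berezinian of the change of frame has constant square, and is locally constant. Finally, the good locus in a polydisc is connected.
\end{proof}

We now adapt the coordinates on $V$ to both $W$ and $\wt W$. There are hyperbolic pairs of coordinates $x_0,y_0\in\CC^k$ and $x_1,y_1\in\CC^{r-k}$ such that
\[
W=\{y_0=y_1=0\},\qquad \wt W=\{y_0=x_1=0\}.
\]
In Proposition \ref{matrix} we take
\[
\xi=(x_0,x_1,v),\quad\zeta=(y_0,y_1,u),\qquad
\wt\xi=(\wt x_0,\wt y_1,\wt v),\quad\wt\zeta=(\wt y_0,\wt x_1,\wt u).
\]
Where $x_0=\wt x_0$, the odd coordinates are $\psi=(x_0,x_1,\wt y_1,v,\wt v)$. Write $\xi=\pr\,\psi$ and $\wt\xi=\wt\pr\,\psi$. Define a constant skew matrix $\Sigma_0$ by $\Sigma_0\psi=(0,-\wt y_1,x_1,0,0)$, and set
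\begin{equation}\label{sigma}
Q=\Xi\,\pr-\wt\Xi\,\wt\pr,\qquad
\Sigma=\Sigma_0+\pr^tS\,\pr-\wt\pr^{\,t}\wt S\,\wt\pr+Q^tY^{-1}Q.
\end{equation}
The last term is skew because $Y$ is symmetric and $Q$ is odd. Thus $\Sigma$ is a skew-symmetric matrix of even functions, of size $n+2(r-k)$, and $\Sigma(p)=\Sigma_0$.

\begin{theorem}\label{extension}
For all $g\ge2$ and $r\ge1$, the measure $\mu$ extends holomorphically to $\hH$. Near $p$,
\begin{equation}\label{formula}
h=\mathrm{const}\cdot\frac{\det\Sigma}{\det Y},
\end{equation}
with a nonzero constant. The parity of $n$ is locally constant on $\hH$. Where $n$ is odd, $\mu$ is identically zero. Where $n$ is even, $\mu$ is locally a unit times $(\Pf\Sigma)^{10}$.
\end{theorem}

\begin{proof}
The components $a-\wt a$ and $x_0-\wt x_0$ of $\Phi$ are part of a system of coordinates, so they can be split off. On their kernel, the other components are $b-\wt b=Ya+Q\psi$ and
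\begin{align*}
(y_0-\wt y_0,\ y_1-\wt y_1,\ x_1-\wt x_1,\ u,\ -\wt u)
&=\Sigma_0\psi+\pr^t\zeta-\wt\pr^{\,t}\wt\zeta\\
&=-Q^ta+(\Sigma_0+\pr^tS\,\pr-\wt\pr^{\,t}\wt S\,\wt\pr)\psi.
\end{align*}
The Schur complement of $Y$ in this matrix is $\Sigma$, so Lemma \ref{compare} gives \eqref{formula}. The right side is holomorphic, and the local extensions glue because the good locus is dense.

At a nearby closed point $p'$, the kernel of $\Phi$ consists of the pairs of sections of the two spin bundles that have the same odd periods. It has dimension $n(p')$. This is also the corank of the skew matrix $\Sigma(p')$, so $n(p')\equiv n(p)\pmod 2$. The determinant of a skew matrix is zero if the size is odd, and is the square of the Pfaffian if the size is even.
\end{proof}

\begin{remark}\label{normalization}
Omitting $\kappa$, or changing sign conventions, replaces $J_1$ by $cJ_1$ in $\beta$ for some constant $c\ne0$. Lemma \ref{compare} then holds with $(a,b,cw)$ in place of $P$, since only the isotropy of $\wt P\wt Z$ was used. So the measure extends to $\hH$ for every $c$. Its bosonic reduction is multiplied by $c^{5r}$. Hence the multiplicities of $\mu_{\bos}$, and Theorem \ref{quasi}, do not depend on $c$. Our finer statements about nilpotent terms refer to the normalization of Section \ref{prelim}.
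\end{remark}

\section{The order of vanishing}

\begin{lemma}\label{tenth}
Let $\mathfrak m$ be the maximal ideal at a point of a complex supermanifold. Let $\lambda,\wt\lambda$ be even members of a coordinate system, possibly equal, and let $\eta_1,\dots,\eta_j,\wt\eta_1,\dots,\wt\eta_j$ be distinct odd members. Suppose that $\sigma$ is even and
\[
\sigma\in(\lambda,\eta)(\wt\lambda,\wt\eta),\qquad
\sigma\equiv\alpha\lambda\wt\lambda+\eta^tM\wt\eta\pmod{\mathfrak m^3},
\]
with $\alpha\in\CC^\times$ and $M\in GL_j(\CC)$. Put $d=\max(0,10-j)$. Then $\sigma^{10}$ is divisible by $(\lambda\wt\lambda)^d$, and the quotient is divisible by neither $\lambda$ nor $\wt\lambda$.
\end{lemma}

\begin{proof}
A product of more than $j$ of the $\eta_i$ vanishes. So $(\lambda,\eta)^{10}\subset(\lambda^d)$, and likewise on the other side. The part of $\sigma^{10}$ of degree $20$ contains the term $\binom{10}{d}(\alpha\lambda\wt\lambda)^d(\eta^tM\wt\eta)^{10-d}$. It is nonzero because $10-d\le j$.
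\end{proof}

\begin{theorem}\label{main}
Let $g\ge2$ and $r\ge1$, and let $p\in\hH$ be any point with $n$ even. If $p$ is not exceptional, then
\[
\mult_p\mu=\mult_p\mu_{\bos}=5n,\qquad\ord_p\mu=10n.
\]
If $p$ is exceptional, that is, $k=0$ and $\eps,\wt\eps$ are odd, then
\[
\mult_p\mu=\mult_p\mu_{\bos}=5n+10,\qquad\ord_p\mu=10n+2\max(0,10-g).
\]
\end{theorem}

\begin{proof}
Let $K=\ker\Sigma_0$. It has dimension $n$ and coordinates $(x_0,v,\wt v)$. The map $\pr$ sends $K$ onto a subspace $G\subset H^0(L)$ of dimension $\eps+k$ containing $E$. The kernel of $\wt\pr|_K$ is the copy of $E$ with coordinates $v$.

The $(x_1,\wt y_1)$-block of $\Sigma$ is invertible. Let $\Sigma_K$ be its Schur complement, so that $\Pf\Sigma$ is a unit times $\Pf\Sigma_K$. The entries of $\Sigma_K$ are even and vanish at $p$. Therefore
\begin{equation}\label{lower}
\mult_p\Pf\Sigma\ge n/2,\qquad\ord_p\Pf\Sigma\ge n.
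\end{equation}
The linear part of $\Sigma_K$ involves only even coordinates. On an even tangent vector it is the form $\pr^*\dot S-\wt\pr^*\dot{\wt S}$ on $K$. The two terms can be chosen independently, since they come from different factors.

\smallskip\noindent
\emph{Case (1): $p$ is not exceptional.}
Then $\eps$ is even or $k>0$, so there is an even-dimensional subspace $G'$ with $E\subset G'\subset G$. By Corollary \ref{rank}, choose $\dot S$ non-degenerate on $G'$. Let $K_0\subset K$ be the radical of $\pr^*\dot S$. It has even dimension, because $n$ is even. It meets $E$ trivially, because $E\subset G'$. Hence $\wt\pr$ is injective on $K_0$, and we can choose $\dot{\wt S}$ non-degenerate on $\wt\pr(K_0)$.

For small $c\ne0$ the form $\pr^*\dot S-c\,\wt\pr^*\dot{\wt S}$ is then non-degenerate on $K$. So $(\Pf\Sigma)_{\bos}$ has multiplicity exactly $n/2$, and $\mu_{\bos}$ has multiplicity $5n$. Now \eqref{upper} and \eqref{lower} give the claim.

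\smallskip\noindent
\emph{Case (2): $p$ is exceptional.}
Now $K=E\oplus\wt E$, and the linear part of $\Sigma_K$ is block diagonal with blocks of odd size. Its Pfaffian vanishes, so $\mult_p\Pf\Sigma\ge n/2+1$.

Suppose that $\dot S|_E$ and $\dot{\wt S}|_{\wt E}$ have corank one, with kernels spanned by $e$ and $\wt e$. Let $\tau,\wt\tau\in\CC^r$ be the $x_1$-components of $\dot S(e,\cdot)$ and the $\wt y_1$-components of $\dot{\wt S}(\wt e,\cdot)$. We claim that for a general tangent vector both coranks are one and
\begin{equation}\label{general}
\tau\cdot\wt\tau\ne0.
\end{equation}
These conditions are Zariski open, so one example suffices. Since $r\ge1$, there is a section $\wt s\notin\wt E$. Choose $\dot{\wt S}$ non-degenerate on $\wt E\oplus\CC\wt s$. It then has corank one on $\wt E$, and $\wt\tau\ne0$. Let $s\in H^0(L)$ have coordinates $(x_1,v)=(\wt\tau,0)$, and choose $\dot S$ non-degenerate on $E\oplus\CC s$. It has corank one on $E$, and $\tau\cdot\wt\tau=\dot S(e,s)\ne0$. This proves the claim.

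Fix a general even tangent vector and product coordinates at $p$. Replace the even coordinates by $\lambda^2$ times this vector, and each odd coordinate $\vartheta_i$ by $\lambda\vartheta_i$. This gives a homomorphism to $\mathcal A=\CC\{\lambda\}[\vartheta]$, whose maximal ideal we call $\mathfrak m$. The order in $\lambda$ of the image of $\mu$ is $\ord_p\mu$. After setting $\vartheta=0$, the order is $2\mult_p\mu_{\bos}$.

Over $\mathcal A$ we have $S=\lambda^2S'$ and $\Xi=\lambda\Xi'$, with $S'\equiv\dot S\pmod{\mathfrak m}$. The form $S'$ on $E\otimes\mathcal A$ has an invertible principal block of size $\eps-1$. Its orthogonal complement is spanned by a lift of $e$, which we again call $e$ and use as the remaining basis vector. Thus $S'(e,E)=0$. Put $\eta=\Xi'e$, and define $\wt e$ and $\wt\eta$ in the same way. By Corollary \ref{rank}, the $2g$ entries of $\eta$ and $\wt\eta$ are part of a system of odd coordinates of $\mathcal A$.

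Divide by $\lambda$ the $n$ rows and the $n$ columns of $\Sigma$ indexed by $E\oplus\wt E$. This gives a skew matrix $\Sigma'$ over $\mathcal A$ with $\Pf\Sigma=\lambda^n\Pf\Sigma'$. Let $\bullet$ stand for all indices other than $e$ and $\wt e$. From \eqref{sigma} we read off the following.
\begin{itemize}
\item Modulo $\mathfrak m$, the block $\Sigma'_{\bullet\bullet}$ is the direct sum of the $(x_1,\wt y_1)$-block of $\Sigma_0$ and the two invertible blocks chosen above. So it is invertible.
\item The row $\Sigma'_{e\bullet}$ has entries in $(\lambda,\eta)$. Modulo $\mathfrak m^2$ it is $\lambda\tau$ in the $x_1$-positions and zero elsewhere. The analogous statement holds for $\wt e$.
\item $\Sigma'_{e\wt e}=-\eta^tY^{-1}\wt\eta$.
\end{itemize}
Hence $\Pf\Sigma'$ is a unit times
\begin{equation}\label{small}
\sigma=\Sigma'_{e\wt e}-\Sigma'_{e\bullet}(\Sigma'_{\bullet\bullet})^{-1}\Sigma'_{\bullet\wt e}.
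\end{equation}
This lies in $(\lambda,\eta)(\lambda,\wt\eta)$, and
\[
\sigma\equiv\pm(\tau\cdot\wt\tau)\lambda^2-\eta^tY(p)^{-1}\wt\eta\pmod{\mathfrak m^3}.
\]
The image of $\mu$ is a unit times $\lambda^{10n}\sigma^{10}$. By \eqref{general} and Lemma \ref{tenth}, its order in $\lambda$ is $10n+2\max(0,10-g)$. At $\vartheta=0$ its order is $10n+20$, so $\mult_p\mu_{\bos}=5n+10$. We saw that $\mult_p\mu\ge5n+10$, and \eqref{upper} gives equality.
\end{proof}

\begin{corollary}
For every $r\ge1$, the measure has multiplicity $20\lceil\eps/2\rceil$ at a point of the diagonal with $h^0(L(-D))=\eps$. In particular, its zeros on the diagonal are exactly the bad points.
\end{corollary}

\begin{proof}
On the diagonal $\wt\eps=\eps$, and $k=0$ by \eqref{transverse}.
\end{proof}

\subsection{The spinor-valued measure}

The measure $\widehat\mu$ of \cite{D} lives on the cover of $\frm\times\ov\frm$ where only the even lattices are identified. By its orders we mean the least orders of its components.

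Let $F^\circ\subset F\oplus\wt F$ be the purely odd bundle defined by $a=\wt a$ and $b=\wt b$. Consider the maximal minors of the map $(u,\wt u,w,\wt w)$ on $F^\circ$ that use all the rows $u,\wt u$, and let $\mathfrak a$ be the ideal they generate. We use the following description from \cite[Theorem E]{CDN}: \emph{the components of $\widehat\mu$ generate $\mathfrak a^5$.} It is stated there for a local presentation of the complex $[F^\circ\to\OO^{0|\eps+\wt\eps}]$. The choice of presentation does not matter. Indeed, on the dense good locus the minors are the components of the top exterior power of $(w,\wt w)$ on the kernel, written in a frame of the Berezinian of the complex.

\begin{corollary}\label{spinor}
For $g\ge2$ and $r\ge1$, at every point $p$ we have $\mult_p\widehat\mu=10(\lceil\eps/2\rceil+\lceil\wt\eps/2\rceil)$ and
\[
\ord_p\widehat\mu=10(\eps+\wt\eps)+
\begin{cases}
0&\text{if $\eps,\wt\eps$ are even},\\
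10&\text{if $\eps+\wt\eps$ is odd},\\
2\max(0,10-g)&\text{if $\eps,\wt\eps$ are odd}.
\end{cases}
\]
\end{corollary}

\begin{proof}
Put $m=\eps+\wt\eps$. The construction of $\Sigma$ and the computation of its orders work for any complex isometry between the two spaces $V$. Choose one with $k\in\{0,1\}$ and $k\equiv m\pmod2$. Up to a constant, $\det\Sigma$ is the determinant of $(u,\wt u,w-\wt w)$ on $F^\circ$, so it lies in $\mathfrak a$. Theorem \ref{main} now shows that the stated values are upper bounds.

On $F^\circ$ we have $(\zeta,-\wt\zeta)=\Theta\,(\xi,\wt\xi)$, where
\[
\Theta=\operatorname{diag}(S,-\wt S)+(\Xi,-\wt\Xi)^tY^{-1}(\Xi,-\wt\Xi).
\]
So $\mathfrak a$ is generated by the minors of the skew matrix $\Theta$ whose rows and columns include the $m$ indices of $E\oplus\wt E$. A minor of size $l$ has multiplicity at least $l$ and odd order at least $2l$. This settles the first case. It also settles the second, since there the minor of size $m$ is zero.

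In the third case, the minor of size $m$ is the square of a Pfaffian of multiplicity at least $m/2+1$. The linear part of a submatrix of size $m+1$ is block diagonal, and either its blocks are not square or one of them is skew of odd size. So all the minors have multiplicity at least $m+2$.

For the odd order, note that $\Theta=\Sigma-\Sigma_0$, and pass to $\mathcal A$ as in Case (2). Let $\mathfrak n=(\lambda,\eta,\wt\eta)$. After the division by $\lambda$, the rows and columns $e,\wt e$ have entries in $\mathfrak n$, and their common entries lie in $\mathfrak n^2$. So $\mathfrak a$ maps into $\lambda^{2m}\mathfrak n^4$. Since $\mathfrak n^{20}\subset(\lambda^{2\max(0,10-g)})$, we are done.
\end{proof}

\section{The quasi-diagonal}

The oriented quasi-diagonal $\widehat\Gamma\subset\hH$ parametrizes data $(C,D,L,L',\iota)$. Here $L,L'$ are twisted spin structures on the same pointed curve, and $\iota$ is a collection of isometries $\iota_i:L'_{p_i}\to L_{p_i}$. Thus $\wt W=\ov{\iota W'}$. We call a component even or odd according to the parity of $n$.

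Recall that the maximal isotropic subspaces of $V$ form two families, which are exchanged by a reflection. They are distinguished by the parity of the dimension of the intersection with any fixed maximal isotropic subspace.

\begin{theorem}\label{quasi}
The space $\widehat\Gamma$ has $2^{2r-1}+2$ connected components, half of which are odd.
\begin{enumerate}
\item If $r=1$, then $\beta$ is non-degenerate at every good point of the two even components.
\item If $r\ge2$, then every component other than the diagonal contains a good point at which $\beta$ is degenerate and $\mu$ vanishes.
\item For every $r\ge1$, neither $\beta$ nor $\mu$ descends to a neighborhood of the unoriented quasi-diagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
Changing the sign of one $\iota_i$ changes the parity of $k$, and hence of $n$. So $\mu_{\bos}$ vanishes identically on half of the sheets, and by Theorem \ref{main} it does not on the others. This proves (3). If $r=1$, then $k\le1$, so $k=0$ at a good point of an even component. This proves (1).

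To find the components, let $\alpha=L'\otimes L^{-1}\in H^1(C,\ZZ/2)$. We view $\iota$ as a trivialization of this local system along $D$, defined up to an overall sign. Move $p_i$ around a loop $\gamma$ in $C$. Then $L$ and $L'$ are both translated by the half-period $\gamma/2$, and $\iota_i$ is multiplied by $(-1)^{\alpha(\gamma)}$.

If $\alpha=0$, then $\iota$ is the change of sign $\iota_I$ on a subset $I$ of the punctures, defined up to complement. The loops act transitively on the choices of $L$. We get $2^{2r-1}$ components $\Gamma_I$, and $\Gamma_\emptyset$ is the diagonal. By \eqref{transverse}, the parity of $\Gamma_I$ is that of $|I|$.

The mapping class group is transitive on the classes $\alpha\ne0$. Fix one. Loops with $\alpha(\gamma)=1$ let us reach any $\iota$. Loops with $\alpha(\gamma)=0$ preserve $\iota$ and move $L$ through half of its possible values. So there are at most two further components. Both parities occur, so there is an even one $\Gamma_+$ and an odd one $\Gamma_-$.

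We turn to (2). On an odd component $k$ is odd at every good point, so only the even components need an argument.

\smallskip\noindent
\emph{Case (1): $\Gamma_I$, with $|I|$ even and $0<|I|<2r$.}
On the good locus, let $\mathsf J$ be the operator on $V$ equal to $\sqrt{-1}$ on $W$ and $-\sqrt{-1}$ on $\ov W$. In a frame of unit vectors it is a real skew matrix, which varies continuously. Let $\mathsf J_I$ be its principal submatrix on $I$. Suppose that $\mathsf J_I$ kills a real vector $c\ne0$ supported on $I$. Then $\mathsf Jc$ is supported off $I$. So $w=c-\sqrt{-1}\,\mathsf Jc\in W$ satisfies $\iota_I\ov w=-w$, and $k>0$. It therefore suffices to find a zero of the real function $\Pf\mathsf J_I$.

Choose $i\in I$ and $j\notin I$, and place $p_i,p_j$ at $z=\pm\rho$ in a coordinate disc. The bundle $L$ can be chosen holomorphically for all small $\rho$, including $0$, with a local frame $\ell$ such that $\ell^2=dz/(z^2-\rho^2)$. The unit vectors at $p_i$ and $p_j$ are $(\pm2\rho)^{1/2}\ell$. As $\rho$ goes once around $0$, these two change sign and the others do not. Deform this loop off the bad locus, which has real codimension at least two. Along the new loop $\Pf\mathsf J_I$ returns with the opposite sign, so it has a zero.

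\smallskip\noindent
\emph{Case (2): $\Gamma_+$.}
Let $\varphi:C\to\mathbb P^1$ be hyperelliptic, and let $D$ be the sum of $r$ unramified fibers. Put $m=\lfloor r/2\rfloor-1$. Let $B$ be a sum of $g+1+r-2m$ distinct Weierstrass points. This number is $g+3$ or $g+4$, so it is at most $2g+2$. Remove four of the points to get $B'$, and set
\[
L=\varphi^*\OO(m-1)\otimes\OO(B),\qquad L'=\varphi^*\OO(m+1)\otimes\OO(B').
\]
Both are square roots of $\omega_C(D)$, and they are not isomorphic because $g\ge2$. We have
\[
\varphi_*L=\OO(m-1)\oplus\OO(r-m-1),\qquad\varphi_*L'=\OO(m+1)\oplus\OO(r-m-3).
\]
All four degrees are at least $-1$, so both spin structures are good.

The square of a local section of either first summand is an anti-invariant differential. So the hyperelliptic involution lifts to each spin structure, acting by $\sqrt{-1}$ on the first summand and by $-\sqrt{-1}$ on the second. Choose $\iota$ at one point of each fiber in $D$, and extend it equivariantly. The lift acts on $V$ as a real isometry. Its eigenspaces $V_\pm$, for $\pm\sqrt{-1}$, are maximal isotropic and conjugate to each other.

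The spaces $W$ and $\iota W'$ meet $V_+$ in dimensions $m$ and $m+2$, so they belong to the same family. By \eqref{transverse}, $k$ is even, and our point lies on $\Gamma_+$. On the other hand, $W$ and $\ov{\iota W'}$ meet the $r$-dimensional space $V_-$ in dimensions $r-m$ and $m+2$. Hence $k\ge2$.
\end{proof}

\section{Extension of the measure to the boundary}

We use the following facts from \cite{FKP2}. Stable supercurves with Ramond punctures form a smooth Deligne--Mumford superstack. A closed point is a stable pointed curve with a torsion-free sheaf $L\cong\mathcal Hom(L,\omega_C(D))$. The dualizing sheaf $\omega$ is flat, commutes with base change, and restricts to $\omega_C\oplus\Pi L(-D)$.

On the base $T$ of a universal deformation there is an even coordinate $t_\nu$ for each node $\nu$. The neck at that node is glued by $z_1z_2=q_\nu$, with $\theta_2$ equal to $\theta_1$ times a function of $z_1$ and $t_\nu$. Here $q_\nu=-t_\nu^2$ at a Neveu--Schwarz node and $q_\nu=t_\nu$ at a Ramond node. By \cite[Theorem B]{FKP2} and duality, the super Mumford isomorphism extends to
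\begin{equation}\label{mumford}
(\Ber R\pi_*\omega)^5\cong\Big(\prod_\nu q_\nu\Big)^{-1}\omega_T.
\end{equation}

Take two stable supercurves with the same underlying pointed curve, with deformation spaces $T,T'$, and choose isometries $\iota_i$. This is a point $p$ of the stable quasi-diagonal. The integers $\eps,\wt\eps,k,n$ are defined as before, and \eqref{transverse} still holds. We call a function \emph{bounded} if its coefficients in the odd coordinates are bounded, in a coordinate system containing the $t_\nu$ and $\wt t_\nu$.

\begin{theorem}\label{boundary}
Near every point $p$ of the stable quasi-diagonal,
\[
\mu=\frac{(\det\Sigma)^5}{(\det Y)^5\,\prod_\nu q_\nu\wt q_\nu}\cdot\mathrm{vol},
\]
where $\mathrm{vol}$ generates the canonical bundle of $T\times\ov{T'}$, and the entries of $\Sigma$ and $Y^{-1}$ are bounded. Thus $\mu$ has no poles beyond those of the Mumford isomorphism. The function $(\det\Sigma)_{\bos}$ is holomorphic, and it vanishes at $p$ if and only if $n>0$.
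\end{theorem}

\begin{proof}
Choose the auxiliary points in the smooth locus. The proof of Lemma \ref{model} applies unchanged, since the residue theorem holds on the dense set of smooth fibers. Choose the cycles $A_I$ disjoint from the vanishing cycles. The vanishing cycle of $\nu$ is then homologous to $\sum_Ic_{\nu I}A_I$ for some $c_\nu\in\ZZ^g$. The maps $a,\xi,\zeta$ are computed away from the nodes, so they are holomorphic on $T$, and $(a,\xi)$ are still coordinates on $F$. Hence $S$ and $\Xi$ are holomorphic, and $S(0)=0$.

To find $\Omega$, write a section of $F$ on the neck of $\nu$ as
\[
s=\frac{c_\nu\cdot a}{2\pi i}\,\delta\log z_1+\delta f,
\]
where the Laurent series of $f|_{\theta_1=0}$ has no constant term. This normalization is the same in the coordinates $(z_2,\theta_2)$, and $\delta\log z_1=-\delta\log z_2$. At either end of the neck, $f$ is obtained from $s$ by termwise integration, so it is holomorphic across $t_\nu=0$. The integral of $s$ across the neck is therefore $(c_\nu\cdot a)\log q_\nu/2\pi i$ plus a holomorphic function. It follows that
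\[
\Omega=\sum_\nu\frac{\log q_\nu}{2\pi i}\,c_\nu c_\nu^t+\Omega_0,
\]
with $\Omega_0$ holomorphic. (For unpunctured curves whose spin structure has no sections, logarithmic growth is proved in \cite[Section 3]{FKP3}.)

On the common kernel of the $c_\nu^t$, the form $\operatorname{Im}\Omega_0(0)$ is the Hodge form of the normalization of $C$, so it is positive definite there. Hence $\operatorname{Im}\Omega_{\bos}$ is uniformly positive definite near $0$. The same holds for $\operatorname{Im}Y_{\bos}$, for every branch of the logarithms. So $Y_{\bos}^{-1}$ is bounded. Since $Y-Y_{\bos}$ is holomorphic and nilpotent, $Y^{-1}$ is bounded too. The theorem now follows from \eqref{sigma}, \eqref{formula} and \eqref{mumford}, because $\Sigma_{\bos}$ does not involve $Y$ and has corank $n$ at $p$.
\end{proof}

For $1\le j\le g$, let $\Delta_j$ be the boundary divisor where an unpunctured component of genus $j$ with an odd spin structure splits off.

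\begin{theorem}\label{poles}
Let $p$ be a point of the diagonal over a general point of a boundary divisor $\{t=0\}$. The largest integer $m$ for which $(t\wt t\,)^{-m}(\det Y)^5\mu$ is bounded near $p$ is
\[
m=\begin{cases}
-1&\text{for a Ramond node},\\
\max(8-j,-2)&\text{on }\Delta_j,\\
-2&\text{for every other Neveu--Schwarz node}.
\end{cases}
\]
\end{theorem}

\begin{proof}
For divisors other than the $\Delta_j$, it suffices by Theorem \ref{boundary} to show that $\eps=0$ at the general point. Suppose first that the curve is irreducible. Near a general point, $\eps$ is constant along the divisor, so the rows of $S_{\bos}$ indexed by $E$ vanish along it. The variations of Lemma \ref{variation}(1) preserve the node. So any $e\in E$ has zero Wronskian with a section $s\notin E$, which forces $e=0$. The same argument applies to smooth curves of any genus with Ramond punctures.

If the node is separating, then $E$ is the direct sum of the corresponding spaces for the two components. (At a Ramond node, a section of $L(-D)$ vanishes at the node by the residue theorem, and we count the node as a puncture.) A summand is generically zero if the component has Ramond punctures, or if it has none and its theta characteristic is even. Only the $\Delta_j$ remain.

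Let $C=C_1\cup C_2$ be a general point of $\Delta_j$, with $C_1$ unpunctured and carrying the first $j$ pairs of cycles. Then $E=\CC e$, where $e$ is supported on $C_1$ and is nonzero at the node. Some section $s$ supported on $C_2$ is also nonzero at the node. The matrix $Y$ is holomorphic, since $c_\nu=0$. We make conjugate choices on the two factors.

Over $t=0$ the family is glued from two smooth families $X_1$ and $X_2$. A local section of $\omega_{X_1}$ extends by zero to $X$, since it is $\delta f$ with $f$ vanishing at the gluing point. Applying Lemma \ref{model} to $X_1$, we see that the section of $F$ with coordinates $(a,x,v)=(0,0,1)$ is supported on $X_1$. Hence $Se$, and $(\Xi e)_I$ for $I>j$, are divisible by $t$. By Lemma \ref{variation}(2), the functions $\eta_I=(\Xi e)_I$ for $I\le j$ have independent differentials.

Write $S(e,\cdot)=t\tau$. In the bosonic plumbing, $\sqrt{dz_2}=t\sqrt{dz_1}/z_1$. So, to first order in $t$, the deformation of $s$ acquires on $C_1$ a simple pole at the node, with coefficient $t$ times the value of $s$ there. Multiply it by $e$ and apply the residue theorem on $C_1$. This shows that its auxiliary pole $u$ has nonzero derivative in $t$. Thus $\tau(p)\ne0$.

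Now use \eqref{small} with $\Sigma$ in place of $\Sigma'$. It shows that $\Pf\Sigma$ is a unit times an element $\sigma\in(t,\eta)(\wt t,\wt\eta)$ with quadratic part $\alpha t\wt t+\eta^tM\wt\eta$. Here $\pm\alpha$ is the squared Hermitian norm of $\tau(p)$, so $\alpha\ne0$. The matrix $-M$ is a principal block of $Y(p)^{-1}=(2i\operatorname{Im}\Omega(0))^{-1}$, so it is invertible. Lemma \ref{tenth} and Theorem \ref{boundary} give $m=\max(0,10-j)-2$.
\end{proof}

\end{document}
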